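# On the origin of the breakdown of superposition in spin glasses: exact results

Claude

*Autonomous unpublished manuscript*

## Abstract

The extended principle of superposition states that the thermoremanent (TRM) and zero-field-cooled (ZFC) magnetizations of a spin glass add up to the field-cooled one. Its failure at finite magnetic field $H$ is currently attributed to barriers $\Delta$ that grow faster than linearly with the Hamming distance Hd. We show that this condition is neither necessary nor sufficient. In a hierarchical model with arbitrary $\Delta(\mathrm{Hd})$, superposition holds if and only if the field lowers no barrier. For a uniform lowering we obtain a modified superposition law, exact to all orders in $H$. For the Edwards-Anderson model with heat-bath dynamics, we prove that superposition fails at every temperature and every non-zero field. With Metropolis dynamics, the leading violation in $M/H$ is of order $|H|$ rather than $H^2$. Finally, we derive three features ascribed to barrier curvature in spherical models, which age without crossing barriers. The correlation lengths obey $\xi_{\rm TRM}<\xi_{\rm ZFC}$ at every field. At leading order in $H$, the TRM decay lags behind the ZFC rise throughout the aging regime. The $H^2$ coefficients of the two log effective times have the temperature-independent ratio $0.853$ at $t=t_{\rm w}$.

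## I. Introduction

Much of what is known about aging in spin glasses comes from switching a magnetic field. The sample is quenched below the glass temperature $T_{\rm g}$, the field is changed after a waiting time $t_{\rm w}$, and the magnetization is read a time $t$ later. The field goes from $H$ to $0$ in the TRM protocol and from $0$ to $H$ in the ZFC protocol. It stays at $H$ in the field-cooled (FC) protocol. The Uppsala group [1,2] established that, for small fields,

$$M_{\rm TRM}(t,t_{\rm w})+M_{\rm ZFC}(t,t_{\rm w})=M_{\rm FC}(t_{\rm w}+t). \tag{1}$$

This relation is still used to convert one measurement into another [3]. It fails as $H$ grows [2,4], by an amount

$$D(t,t_{\rm w};H)=\frac{M_{\rm FC}-M_{\rm ZFC}-M_{\rm TRM}}{H}. \tag{2}$$

Paga *et al.* [5] studied the failure in CuMn single crystals and in simulations of the Edwards-Anderson (EA) model. They postulated $D=b_2H^2+O(H^4)$ and found $\xi_{\rm TRM}<\xi_{\rm ZFC}$. Writing the effective response time as $\log t^{\rm eff}_H=a_0+a_2H^2+\dots$, they also found $|a_2^{\rm TRM}|<|a_2^{\rm ZFC}|$ at long waiting times. Their explanation, adopted in the review [6], is phenomenological. Equation (1) should hold if $\Delta$ is linear in Hd. If $\Delta$ curves upward, the TRM should decay more slowly than the ZFC rises, so that $D<0$.

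Solvable models have been used for related questions. Cugliandolo and Dean solved the spherical Sherrington-Kirkpatrick (SK) model [7] and showed that a constant field interrupts its aging [8]. Diezemann computed the non-linear response of spherical models to a hole-burning sequence [9], and Monthus obtained the non-linear response of a trap model [10]. We know of no derivation of the inequalities of Ref. [5] from an equation of motion, and of no test of its criterion.

This paper supplies both. All results are analytical, and the only data quoted are those of Ref. [5].

Section II tests the criterion in a hierarchical barrier model and replaces it with an exact one. Section III proves the breakdown in the EA model. Section IV derives the three inequalities in models without barriers, and Sec. V gives our conclusions. Five appendixes contain the technical steps.

## II. A hierarchical model with arbitrary $\Delta(\mathrm{Hd})$

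The argument of Ref. [5] does not specify a stochastic process. Its ingredients are ultrametric barriers, a constant FC magnetization, and a Zeeman reduction of the barriers. We first build a process with these ingredients and then determine when it obeys Eq. (1).

### A. Details of the model

The states form a chain with magnetizations $m\in m_0+\mathbb Z$, where $m_0$ is uniform in $[0,1)$. Neighboring states differ by one spin flip, so the Hamming distance is $|m-m'|$ in these units.

The barriers are arranged as in ultradiffusion [11]. Every second link has level $0$, every second remaining link has level $1$, and so on, with the parity chosen at random at each stage. A link of level $k$ carries a barrier $\Delta_k(h)$, which is non-decreasing in $k$ and even in the field $h$. Covering a distance $\mathrm{Hd}=2^k$ requires crossing a barrier of at least $\Delta_k$.

The sequence $\Delta_k(0)$ thus encodes $\Delta(\mathrm{Hd})$. It may be linear, exponential as in Ref. [12], or of any other shape. As in Ref. [5], the field can only lower the barriers: $\Delta_k(H)\le\Delta_k(0)$.

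The free energy of a state is $F(m;h)=(m-\chi h)^2/2\chi$. The rate across a link of level $k$ is

$$w(m\to m')=\frac{e^{-\Delta_k(h)/T}}{1+e^{[F(m';h)-F(m;h)]/T}}, \tag{3}$$

which satisfies detailed balance. As in experiments, the system starts in equilibrium at a temperature $T_0>T$ in the first field of the protocol. Magnetizations are averaged over noise and landscape.

### B. Superposition does not depend on the curvature of $\Delta(\mathrm{Hd})$

**Result 1.** *Fix $H\neq0$ and any barrier law.*

*(a) Equation (1) holds for all $t$ and $t_{\rm w}$ if and only if $\Delta_k(H)=\Delta_k(0)$ for all $k$.*

*(b) If $\Delta_k(H)=\Delta_k(0)-|E_{\rm Z}|$ for all $k$, then*

$$M_{\rm TRM}(t,t_{\rm w})+M_{\rm ZFC}(t/\lambda,\lambda t_{\rm w})=M_{\rm FC},\qquad \lambda=e^{|E_{\rm Z}|/T}. \tag{4}$$

The proof uses statistical tilt symmetry, an idea from the theory of pinned interfaces [13]. Take $H>0$. The law of the landscape is invariant under all translations and reflections of $m$. Reflection about $\chi H$ gives $M_{\rm FC}=\chi H$ at all times. The reflection $m\to\chi H-m$ turns $F(m;h)$ into $F(m;H-h)$, and therefore

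$$M_{\rm TRM}(t,t_{\rm w})=\chi H-\tilde M_{\rm ZFC}(t,t_{\rm w}). \tag{5}$$

Here $\tilde M_{\rm ZFC}$ is the ZFC magnetization with the two sets of barriers exchanged: $\Delta_k(H)$ acts before the switch and $\Delta_k(0)$ after it.

If the two sets coincide, Eq. (5) is Eq. (1). If they differ by a constant, the exchange multiplies all rates by $\lambda$ before the switch and by $1/\lambda$ after it. This gives Eq. (4).

For the converse in (a), consider the initial slope at $t_{\rm w}=0$. The initial value of $m$ is symmetrically distributed and independent of the link levels. The mean drift at $m$ is then $\nu(h)\,j(m-\chi h)$, where

$$\nu(h)=\sum_{k\ge0}2^{-k-1}e^{-\Delta_k(h)/T},\qquad j(x)=\frac1{1+e^{(1/2+x)/\chi T}}-\frac1{1+e^{(1/2-x)/\chi T}}.$$

The function $j$ is odd and strictly decreasing, so $I(H)=\mathbb E\,j(m-\chi H)>0$. Equation (5) gives

$$H\,\partial_tD\big|_{t=t_{\rm w}=0}=-[\nu(H)-\nu(0)]\,I(H). \tag{6}$$

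This is negative as soon as one barrier is lowered. By continuity, the violation persists at small $t_{\rm w}>0$. ∎

The curvature criterion therefore fails in both directions. Exponentially growing barriers preserve superposition if the field leaves them unchanged. Linear barriers violate it under the Zeeman reduction. Moreover, $I(H)$ is bounded, so the response is non-linear even when Eq. (1) is exact. Superposition alone does not certify linear response.

## III. The breakdown of superposition in the Edwards-Anderson model

We now turn to the Hamiltonian simulated in Ref. [5]. We define two standard dynamics, state the result, and treat each dynamics in turn.

### A. Details of the dynamics

Ising spins on $\mathbb Z^d$ interact through independent couplings $J_{xy}=\pm1$ of equal probability. Let $n=2d$, $\beta=1/T$ and $h_y=\sum_xJ_{xy}s_x$. The initial spins are random. In this section, $\mathbb E$ averages over them and over the couplings.

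Let $\partial_yX=[X(s_y=1)-X(s_y=-1)]/2$. In continuous time, the generator is

$$L_H=\sum_y\big[u(h_y+H)-v(h_y+H)\,s_y\big]\partial_y. \tag{7}$$

Heat-bath dynamics has $u(h)=\phi(h)\equiv\tanh\beta h$ and $v=1$. Metropolis dynamics has $u(h)=\mathrm{sgn}(h)(1-e^{-2\beta|h|})$ and $v(h)=1+e^{-2\beta|h|}$.

**Result 2.** *Let $d\ge1$ and $0<T<\infty$.*

*(a) For heat-bath dynamics and every $H\ne0$, $D\neq0$ for almost every $(t,t_{\rm w})$. Furthermore, $D=b_2H^2+O(H^4)$, with $b_2\ne0$ for almost every $(t,t_{\rm w})$.*

*(b) For Metropolis dynamics, $D=b_1|H|+O(H^2)$, with $b_1\ne0$ for almost every $(t,t_{\rm w})$.*

The magnetization vanishes if no field is ever applied. Adding this zero to Eq. (2) factorizes the violation:

$$HD=\mathbb E\big[(e^{t_{\rm w}L_H}-e^{t_{\rm w}L_0})(e^{tL_H}-e^{tL_0})\,s_x\big]. \tag{8}$$

Appendix A shows that $D$ is real-analytic in $(t,t_{\rm w})$ on the whole quadrant, including below $T_{\rm g}$. It is also analytic in $H$ for heat-bath dynamics, and on each side of $H=0$ for Metropolis dynamics. Spin reversal makes $D$ even in $H$, and Eq. (8) makes it vanish as $H\to0$. This gives the form of both expansions.

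A real-analytic function that is not identically zero vanishes only on a set of measure zero. It therefore suffices to find one non-zero Taylor coefficient at $t=t_{\rm w}=0$. We take $H>0$ and write $W=L_H-L_0$.

For a function $F$ of $h=\sigma_1+\dots+\sigma_n$, a sum of independent random signs, define

$$c(F)=\mathbb E[\sigma_1F]=\frac{\mathbb E[hF]}n,\qquad e(F)=\mathbb E[\sigma_1\sigma_2F]=\frac{\mathrm{Cov}(h^2,F)}{n(n-1)}.$$

With $h'=h-\sigma_1$, define also

$$\{F,G\}=\tfrac14\,\mathbb E\big[(F(h'+1)+F(h'-1))\,(G(h'+1)-G(h'-1))\big].$$

### B. Heat-bath dynamics

The term in $t\,t_{\rm w}$ vanishes, so we examine the difference of the two third-order coefficients. Equation (8) gives

$$H(\partial_{t_{\rm w}}^2\partial_t-\partial_{t_{\rm w}}\partial_t^2)D\big|_{0}=\mathbb E[(L_0W^2-W^2L_0)s_x].$$

With $g(h)=\phi(h+H)-\phi(h)$, Appendix B evaluates the right-hand side as

$$n\,c(g)\Big[\{\phi,g\}-\{g,\phi\}+(n-1)\,c(\phi)\,e(g)\Big]. \tag{9}$$

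The even and odd parts of $g$ are

$$g_{\rm e}=\frac{\sinh2\beta H}{\cosh2\beta h+\cosh2\beta H},\qquad g_{\rm o}=\frac{\sinh2\beta h}{\cosh2\beta h+\cosh2\beta H}-\frac{\sinh2\beta h}{\cosh2\beta h+1}.$$

The sign of $g_{\rm o}$ is opposite to that of $h$, so $c(g)<0$. By parity, only $g_{\rm e}$ enters the bracket. It is positive and strictly decreasing in $|h|$, while $\phi$ is odd and increasing. Hence

$$\{\phi,g\}<0,\qquad \{g,\phi\}>0,\qquad c(\phi)>0,\qquad e(g)<0.$$

Expression (9) is thus strictly positive for every $\beta$ and every $H>0$.

As $H\to0$, $g_{\rm e}/H\to\phi'$ and $g_{\rm o}/H^2\to\phi''/2$. These limits have the same strict sign and monotonicity properties. Expression (9) divided by $H^3$ therefore has a positive limit, and $b_2\not\equiv0$. This proves (a).

### C. Metropolis dynamics

Let $\delta u$ and $\delta v$ be the changes of $u$ and $v$ caused by the field. Appendix B gives

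$$H\,\partial_t\partial_{t_{\rm w}}D\big|_0=\mathbb E[W^2s_x]=-\mathbb E[\delta u\,\delta v]-n\,c(\delta u)\,c(\delta v). \tag{10}$$

To first order in $H$, $\delta u=2\beta He^{-2\beta|h|}$. This is even, so the last term is $O(H^3)$. To the same order, $\delta v=-\mathrm{sgn}(h)\,\delta u$ for $h\ne0$, and $\delta v=-2\beta H$ for $h=0$. Only sites with zero local field survive the average:

$$b_1=4\beta^2\,\mathbb P(h=0)\,t\,t_{\rm w}+\dots \tag{11}$$

This proves (b). ∎

In three dimensions, $\mathbb P(h=0)=5/16$. The expansion in $H^2$ assumed in Ref. [5] is thus correct for heat-bath dynamics, but misses the leading term for continuous-time Metropolis dynamics with binary couplings. The simulations of Ref. [5] use Metropolis sweeps, and we have not estimated the size of such a term at their time scales.

## IV. ZFC and TRM protocols in the absence of barriers

Result 2 gives no sign at long times. For that we use spherical models, whose aging comes from flat directions rather than barriers [7,8]. After some background, we treat the correlation length, the magnetizations and the effective times.

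### A. Some background

Real spins, initially independent with zero mean and unit variance, obey

$$\dot s_x=\sum_yJ_{xy}s_y-(\mu+z)\,s_x+h+\sqrt{2T}\,\dot B_x. \tag{12}$$

The $B_x$ are independent Brownian motions, and $\mu$ is the upper edge of the spectrum of $J$. The deterministic, time-dependent multiplier $z$ keeps the mean square spin equal to one.

We consider two models in infinite volume:

- the spherical SK model;
- the cubic lattice with Mattis couplings $J_{xy}=\kappa_x\kappa_y$, where the $\kappa_x$ are random signs.

Let $\langle\cdots\rangle$ denote the average over the eigenvalues $\varepsilon\ge0$ of $\mu-J$, and let $s$ be the time since the quench. Both models have

$$f(s)\equiv\langle e^{-\varepsilon s}\rangle\sim As^{-3/2},\qquad T_{\rm g}^{-1}=\langle1/\varepsilon\rangle. \tag{13}$$

The amplitudes are $A=(4\pi)^{-1/2}$ and $A=(4\pi)^{-3/2}$, respectively. We take $0<T<T_{\rm g}$ and set $q=1-T/T_{\rm g}$.

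Following Refs. [7,8], define $\gamma(s)=\exp\int_0^sz$ and $\Gamma=\gamma^2$. Write the variance of mode $\varepsilon$ as $V/\Gamma$. Write its mean as $Y/\gamma$ times its overlap with the uniform vector, an overlap whose mean square is one. Equation (12) and the constraint become

$$\dot Y=-\varepsilon Y+h\gamma,\qquad \dot V=-2\varepsilon V+2T\Gamma,\qquad \Gamma=\langle V\rangle+Q, \tag{14}$$

with $Q=\langle Y^2\rangle$, $Y(0)=0$ and $V(0)=1$. The magnetization is $M=\langle Y\rangle/\gamma$. In the variables $Y/\gamma$ and $V/\Gamma$, this is a polynomial differential system with bounded $z$. Its solution is therefore global and analytic in $H$.

Now eliminate $\Gamma$. This gives $\dot V=-2\mathcal AV+2TQ$, where $\mathcal AV=\varepsilon V-T\langle V\rangle$. With a subscript $0$ for zero field, Duhamel's formula yields

$$V(\varepsilon,s)=V_0(\varepsilon,s)+2T\int_0^sQ(s')\,V_0(\varepsilon,s-s')\,ds', \tag{15}$$

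$$\Gamma=\Gamma_0+Q+2T\,\Gamma_0*Q. \tag{16}$$

The operator $\mathcal A$ is self-adjoint. It is also non-negative, because $\langle V\rangle^2\le\langle\varepsilon V^2\rangle/T_{\rm g}$. Hence $\Gamma_0=\langle e^{-2s\mathcal A}1\rangle$ is completely monotone and, in particular, decreasing.

### B. Proof that $\xi_{\rm TRM}<\xi_{\rm ZFC}$ at every field

On the lattice, the replicon propagator is $\mathcal G_{\rm R}=G^2$, where $G(\mathbf r)\ge0$ is the Fourier transform of $V/\Gamma$. In place of the integral estimator of Ref. [5], we use the second-moment length

$$\xi^2=\frac{\sum_{\mathbf r}r^2\sqrt{\mathcal G_{\rm R}}}{6\sum_{\mathbf r}\sqrt{\mathcal G_{\rm R}}}=-\partial_\varepsilon\log V\big|_{\varepsilon=0}. \tag{17}$$

As in Ref. [5], the two protocols are compared at the moment of the switch.

**Result 3.** *For every $H\ne0$ and $t_{\rm w}>0$, $\xi_{\rm TRM}(t_{\rm w};H)<\xi_{\rm ZFC}(t_{\rm w})$.*

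Let $U(s)=V_0(0,s)=1+2T\int_0^s\Gamma_0$. Differentiating Eq. (14) in $\varepsilon$ gives $\xi_0^2(s)=2\int_0^sU/U(s)$. Since $U'$ is decreasing,

$$U'(s)\int_0^sU\le\int_0^sU'U<U(s)^2.$$

The zero-field length $\xi_0=\xi_{\rm ZFC}$ therefore increases strictly with time.

By Eq. (15), $\xi^2_{\rm TRM}(t_{\rm w})$ is a weighted mean of two kinds of terms. The value $\xi_0^2(t_{\rm w})$ has weight $U(t_{\rm w})$. The smaller values $\xi_0^2(t_{\rm w}-s')$ have weights $2TQ(s')U(t_{\rm w}-s')\,ds'$. These weights are positive in a field, and the inequality follows. ∎

Equation (15) identifies the mechanism. Up to normalization, the connected correlations in a field are an exact mixture of zero-field correlations at younger ages.

### C. The sign of the violation

Label the protocol by $X$, and let $I_X$ be the set of times in $[0,s]$ at which the field is on. Equation (16) gives $\Gamma=\Gamma_0[1+H^2\Phi_X+O(H^4)]$, with

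$$\Phi_X=\frac{Q_X+2T\,\Gamma_0*Q_X}{\Gamma_0},\qquad Q_X(s)=\iint_{I_X^2}\gamma_0(s_1)\gamma_0(s_2)\,f(2s-s_1-s_2)\,ds_1ds_2. \tag{18}$$

Put $t'=t_{\rm w}+t$ and $R(s)=\gamma_0(s)f(t'-s)/\gamma_0(t')$. Then

$$\frac{M_X}{H}=\int_{I_X}R(s)\Big\{1+\frac{H^2}2\big[\Phi_X(s)-\Phi_X(t')\big]\Big\}ds+O(H^4),$$

where $I_X$ now extends up to $t'$. The FC and TRM protocols coincide before the switch. With $\Psi=\Phi_{\rm FC}-\Phi_{\rm ZFC}$, we obtain

$$2b_2=-\big[\Phi_{\rm FC}(t')-\Phi_{\rm TRM}(t')\big]\int_0^{t_{\rm w}}R\,ds+\int_{t_{\rm w}}^{t'}R(s)\big[\Psi(s)-\Psi(t')\big]ds. \tag{19}$$

The aging limit involves the kernel $k(v,v')=(vv')^{-3/4}(2-v-v')^{-3/2}$ through

$$\eta(y)=\iint_{[0,y]^2}k,\qquad \zeta(y)=\iint_{[y,1]^2}k,\qquad \omega(y)=\zeta(0)-\zeta(y). \tag{20}$$

Appendix C shows that, as $t_{\rm w}\to\infty$ with $s/t_{\rm w}\ge1$ fixed,

$$\frac{q}{A\sqrt s}\,\big(\Phi_{\rm FC},\Phi_{\rm TRM},\Phi_{\rm ZFC}\big)\to\big(\zeta(0),\,\eta(t_{\rm w}/s),\,\zeta(t_{\rm w}/s)\big). \tag{21}$$

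It also justifies taking this limit inside Eq. (19). Setting $s=vt'$, we have $R\,ds\sim At'^{-1/2}r(v)\,dv$, where $r(v)=v^{-3/4}(1-v)^{-3/2}$. Let $P(y)=\int_0^yr$.

**Result 4.** *In both models, as $t_{\rm w}\to\infty$ at fixed $y=t_{\rm w}/(t_{\rm w}+t)\in(0,1)$, one has $b_2\to-A^2\mathcal B(y)/2q$, where*

$$\mathcal B(y)=[\zeta(0)-\eta(y)]\,P(y)-\int_y^1r(v)\big[\sqrt v\,\omega(y/v)-\omega(y)\big]dv. \tag{22}$$

*Moreover, $\mathcal B(y)>0$ for every $y\in(0,1)$.*

The formula follows from Eqs. (19) and (21). Positivity is proved in Appendix D.

At leading order in $H$, the TRM decay thus lags behind the ZFC rise at every ratio $t/t_{\rm w}$. The linear TRM signal decreases as $t_{\rm w}^{-1/2}$, while $b_2$ stays finite. The relative violation therefore grows as $H^2\sqrt{t_{\rm w}}$.

### D. The ratio of the effective-time coefficients

As in the simulations of Ref. [5], we define $t_H^{\rm eff}$ as the time at which the autocorrelation $C(t,t_{\rm w};H)$ reaches a field-independent threshold. We parametrize the threshold by $\tau=1+t^{\rm eff}_{H=0}/t_{\rm w}$. The choice corresponding to experiment is $t^{\rm eff}_{H=0}=t_{\rm w}$, or $\tau=2$.

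**Result 5.** *In both models and for $\tau>1$, with $\mathcal J(\tau)=\sqrt\tau\,\eta(1/\tau)$,*

$$\lim_{t_{\rm w}\to\infty}\frac{a_2^{\rm TRM}}{a_2^{\rm ZFC}}=\frac{\mathcal J(1)+\mathcal J(\tau)-2\mathcal J\big(\frac{1+\tau}2\big)}{\sqrt\tau\,\zeta(1/\tau)}. \tag{23}$$

*The limit is independent of temperature. At $\tau=2$ it equals $0.853$ to three decimals.*

To derive it, put $\bar t=t_{\rm w}+t/2$. The exact autocorrelation obeys

$$\gamma(t')\gamma(t_{\rm w})\,C=f(2\bar t)+2T\int_0^{t_{\rm w}}f(2\bar t-2s)\,\Gamma(s)\,ds+\langle Y(t')Y(t_{\rm w})\rangle. \tag{24}$$

By Appendix C, the sum of the first two terms is asymptotic to $q\Gamma_0(\bar t)$ at $H=0$. Its $H^2$ coefficient is of relative size $O(\log t_{\rm w})$, because $\Gamma_0\Phi_X=O(1/(1+s))$.

The last term of Eq. (24) vanishes for ZFC. For TRM it is $H^2Q_{\rm TRM}(\bar t)$ to leading order, and $Q_{\rm TRM}\sim q\Gamma_0\Phi_{\rm TRM}$. Up to terms $o(\sqrt{t_{\rm w}})$, we find

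$$\begin{aligned}-2\,\partial_{H^2}\log C_{\rm ZFC}&=\Phi_{\rm ZFC}(t'),\\ -2\,\partial_{H^2}\log C_{\rm TRM}&=\Phi_{\rm TRM}(t_{\rm w})+\Phi_{\rm TRM}(t')-2\Phi_{\rm TRM}(\bar t).\end{aligned} \tag{25}$$

By the implicit function theorem, $a_2=-\partial_{H^2}\log C/(t\,\partial_t\log C)$, evaluated at $H=0$. The denominator is the same for both protocols, and it has a non-zero limit. Indeed, $C\to q[2\sqrt\tau/(1+\tau)]^{3/2}$ at zero field. The time derivative converges as well, because $\Gamma_0$ and the right-hand side of Eq. (24) are convex in $t$.

Equations (21) and (25) now give Eq. (23). Appendix E evaluates it in closed form. ∎

The fits tabulated in Ref. [5] give the following ratios for the three-dimensional EA model:

| $T$ | $a_2^{\rm TRM}/a_2^{\rm ZFC}$, in order of increasing $t_{\rm w}$ |
|---|---|
| 0.9 | 1.35, 0.99, 0.87, 0.86 |
| 1.0 | 0.82, 0.81, 0.76 |

The EA and spherical models belong to different universality classes, so the close agreement at $T=0.9$ may be accidental. The comparison does show that an asymmetry of the observed size needs no barriers.

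## V. Conclusion

The breakdown of superposition has so far rested on measurements, simulations and a phenomenological criterion. We have proved that it occurs in the Edwards-Anderson model at every temperature, and we have determined its order in $H$ for two standard dynamics.

The criterion based on barrier curvature is not valid in general. In the hierarchical model, what matters is whether the field changes the barriers. When it lowers them uniformly, Eq. (4) restores superposition at any field with one parameter, which can be tested on measured curves.

The inequalities $\xi_{\rm TRM}<\xi_{\rm ZFC}$, $D<0$ and $|a_2^{\rm TRM}|<|a_2^{\rm ZFC}|$ all arise without barriers. They cannot, by themselves, establish an upward curvature of $\Delta(\mathrm{Hd})$.

Our results do not exclude such a curvature in CuMn. They also leave open the sign and size of $D$ in the EA model at long times, and Results 4 and 5 concern only the leading order in $H$.

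## Appendix A: Analyticity of the Edwards-Anderson response

Fix $\Theta>0$ and write $t_{\rm w}=\alpha_1\Theta$ and $t=\alpha_2\Theta$, with $\alpha_i\in[0,1]$. Let $w_y\in[0,1]$ be the flip rate, and let $X^y$ be $X$ with $s_y$ reversed. Then

$$\alpha L_h=\sum_y(\mathcal K_y-1),\qquad \mathcal K_yX=X+\alpha w_y(X^y-X).$$

In the graphical construction [14], $M$ is an average of products $\mathcal K_{y_N}\cdots\mathcal K_{y_1}s_x$. The factors are the rings of unit-rate Poisson clocks on $[0,2\Theta]$, read backward in time.

A ring matters only if the current function can depend on its site, and each such ring adds at most $n$ sites. The number $N$ of relevant rings is thus dominated by a birth process of rate $1+nN$. That process has a negative binomial law, so the mean of $(1+\delta)^N$ is finite whenever $(1+\delta)(1-e^{-2n\Theta})<1$.

For real parameters, $\mathcal K_y$ has norm one on bounded functions. Since $h_y$ takes finitely many values, the norm is at most $1+\delta$ in a complex neighborhood of any real point $(\alpha_1,\alpha_2,H)$. There, $M$ is a dominated average of holomorphic functions and hence is holomorphic. As $\Theta$ is arbitrary, this covers all times.

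For Metropolis dynamics, the same argument applies to the analytic continuation of the rates from $0\le H\le2$.

## Appendix B: Derivation of Eqs. (9) and (10)

We use two facts. At fixed couplings, spin averages factorize between the two sublattices. Also, for a neighbor $y$ of $x$, the quantity $\partial_yF(h_x)$ depends on $J_{xy}$ only through a prefactor $J_{xy}$, and its spin average is $J_{xy}c(F)$.

Apply $W$ to $Ws_x=\delta u(h_x)-\delta v(h_x)s_x$ and average. The update of $x$ gives $-\mathbb E[\delta u\,\delta v]$. In the update of a neighbor $y$, the terms containing $s_y$ vanish. The term $\delta u(h_y)\,\partial_y\delta u(h_x)$ is proportional to $J_{xy}$ after the spin average, so it vanishes too. The remaining term is $-c(\delta u)c(\delta v)$. This proves Eq. (10). For heat-bath dynamics $\delta v=0$, so $\mathbb E[W^2s_x]=0$.

For Eq. (9), write $\mathcal O_F=\sum_yF(h_y)\partial_y$ and $\mathcal N=\sum_ys_y\partial_y$. Then $W=\mathcal O_g$ and $L_0=\mathcal O_\phi-\mathcal N$. The operator $\mathcal N$ drops out, because $\mathbb E[\mathcal NX]=0$, $\mathcal Ns_x=s_x$ and $\mathbb E[W^2s_x]=0$. It remains to compute

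$$\mathbb E[\mathcal O_{F_1}\mathcal O_{F_2}\mathcal O_{F_3}s_x]=\sum_{y\sim x}\sum_z\mathbb E\big[F_1(h_z)\,\partial_z\big(F_2(h_y)\,\partial_yF_3(h_x)\big)\big].$$

There are three cases.

1. If $z=x$, the term is $c(F_2)\{F_1,F_3\}$.
2. If $z\ne x$ is a neighbor of $y$, the spin average contains $J_{xy}$ only as a prefactor. The term vanishes.
3. If $z\ne y$ is a neighbor of $x$, the term is $e(F_3)\,\mathbb E[J_{xz}F_1(h_z)\,J_{xy}F_2(h_y)]$. The two factors involve disjoint sets of bonds, and their coupling averages are $s_xc(F_1)$ and $s_xc(F_2)$.

The sum is

$$n\,c(F_2)\big[\{F_1,F_3\}+(n-1)\,c(F_1)\,e(F_3)\big].$$

Subtract its value at $(g,g,\phi)$ from its value at $(\phi,g,g)$. Since $e(\phi)=0$, the result is Eq. (9).

## Appendix C: The limit of long waiting times

In this appendix, $c$ denotes constants independent of $t_{\rm w}$.

**Zero field.** Let $\hat f$ be the Laplace transform of $f(2s)$. Equation (14) gives $\hat\Gamma_0=\hat f/(1-2T\hat f)$, with $2T\hat f(0)=1-q$. Hence

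$$\hat\Gamma_0(0)-\hat\Gamma_0(p)\sim q^{-2}[\hat f(0)-\hat f(p)]\propto\sqrt p.$$

The Tauberian and monotone density theorems [15] then give the known relations [7]

$$1+2T\int_0^\infty\Gamma_0=\frac1q,\qquad \Gamma_0(s)\sim\frac{f(2s)}{q^2}. \tag{C1}$$

A positive, decreasing, convex function obeys $|F'(s)|\le2F(s/2)/s$. Thus $|f'|\le cf/s$ and $|\Gamma_0'|\le c\Gamma_0/s$.

**Equation (21).** Rescale $s_1$ and $s_2$ by $s$ in Eq. (18). The integrand is bounded by a multiple of the integrable kernel $k$, so $Q_X(s)\le c/(1+s)$. By dominated convergence, $Q_X/(A\sqrt s\,\Gamma_0)$ tends to the integral of $k$ over the rescaled square $I_X^2$.

In $\Gamma_0*Q_X$, arguments of $\Gamma_0$ larger than $s/2$ contribute $O(s^{-3/2}\log s)=o(1/s)$. By dominated convergence, the rest equals $Q_X(s)\int_0^\infty\Gamma_0+o(1/s)$. Equation (C1) now gives Eq. (21), together with the bound $\Phi_X\le c\sqrt{1+s}$.

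**The limit in Eq. (19).** These bounds dominate the integrands except near $s=t'$, where $r$ is not integrable. There we need a bound on $\Psi'$. Let $\tilde Q=Q_{\rm FC}-Q_{\rm ZFC}$, so that

$$\tilde Q(s)=Q_{\rm TRM}(s)+2\int_0^{t_{\rm w}}ds_1\int_0^{s-t_{\rm w}}ds_2\,\gamma_0(s_1)\gamma_0(s-s_2)f(s-s_1+s_2).$$

Put $\ell=t/4$, which is proportional to $t_{\rm w}$. For $t_{\rm w}+\ell\le s\le t'$, every $s$-dependent argument is of order $t_{\rm w}$. The derivative bounds give $\tilde Q'=O(t_{\rm w}^{-2})$. For $t_{\rm w}+2\ell\le s\le t'$,

$$(\Gamma_0*\tilde Q)'=\int_0^\ell\Gamma_0(s')\tilde Q'(s-s')\,ds'+\Gamma_0(\ell)\tilde Q(s-\ell)+\int_0^{s-\ell}\Gamma_0'(s-s')\tilde Q(s')\,ds',$$

which is also $O(t_{\rm w}^{-2})$. Therefore $\Psi'=O(t_{\rm w}^{-1/2})$ on this interval. The integrand of Eq. (19) is then bounded by $c\,[t_{\rm w}(t'-s)]^{-1/2}$, and dominated convergence applies.

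## Appendix D: Positivity of $\mathcal B(y)$

The function $p(y)=y^{1/4}(1-y)^{-1/2}$ satisfies $p'=(1+y)\,r/4$. Consequently,

$$\frac{4p(y)}{1+y}\le P(y)\le4p(y). \tag{D1}$$

**The first term of Eq. (22).** Differentiating Eq. (20) and using Eq. (D1),

$$\eta'(w)=2w^{-3/4}(2-w)^{-5/4}\,P\Big(\frac w{2-w}\Big)\ge\frac{2\sqrt2}{\sqrt{w(1-w)}}.$$

Since $\eta(1)=\zeta(0)$, integration gives

$$[\zeta(0)-\eta(y)]\,P(y)\ge\frac{16\sqrt2\,y^{1/4}\alpha(y)}{1+y},\qquad \alpha(y)=\frac{\arcsin\sqrt{1-y}}{\sqrt{1-y}}. \tag{D2}$$

**The integral in Eq. (22).** We have $\omega'(w)=2w^{-3/4}\int_w^1v^{-3/4}(2-w-v)^{-3/2}dv$. Substitute $v=w+(1-w)x$ and use $v\ge x$. By Eq. (D1),

$$\int_0^1x^{-3/4}(2-x)^{-3/2}dx=2^{-5/4}P(1/2)\le2,$$

so that $\omega'(w)\le4w^{-3/4}(1-w)^{-1/2}$.

Because $\omega\ge0$, the bracket in the integral is at most $\sqrt v\int_y^{y/v}\omega'$. Exchanging the order of integration bounds the integral by

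$$4\int_y^1dw\,w^{-3/4}(1-w)^{-1/2}\int_y^{y/w}v^{-1/4}(1-v)^{-3/2}dv.$$

In the inner integral, $v^{-1/4}\le(y/w)^{1/4}v^{-1/2}$. A primitive of $v^{-1/2}(1-v)^{-3/2}$ is $2\sqrt{v/(1-v)}$. The bound becomes

$$8y^{3/4}\int_y^1\frac{dw}{w\sqrt{1-w}}\Big[\frac1{\sqrt{w-y}}-\frac1{\sqrt{1-y}}\Big]\le8y^{1/4}(\pi-2\sqrt y), \tag{D3}$$

since the first part of the integral equals $\pi/\sqrt y$ and the subtracted part is at least $2$.

**Comparison.** By Eqs. (D2) and (D3), it suffices to show that

$$2\sqrt2\,\alpha(y)>(1+y)(\pi-2\sqrt y).$$

The right-hand side decreases strictly from $\pi$, because its derivative in $\sqrt y$ is $-2+2\pi\sqrt y-6y<0$. The function $\alpha$ is decreasing and at least $1$.

For $0<y\le1/2$, the left-hand side is at least $2\sqrt2\,\alpha(1/2)=\pi$. For $y\ge1/2$, the right-hand side is at most $\frac32(\pi-\sqrt2)<2.6<2\sqrt2$. ∎

## Appendix E: Closed forms for $\eta$ and $\zeta$

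The kernel $k$ is the divergence of the plane vector field

$$(v,v')\,(vv')^{-3/4}(2-v-v')^{-1/2}.$$

Its flux vanishes on the axes and around the corner $(1,1)$. Define

$$\mathrm B(x)=\int_0^x\frac{dv}{v^{3/4}\sqrt{1-v}}=4x^{1/4}\sum_{j\ge0}\binom{2j}{j}\frac{(x/4)^j}{4j+1}.$$

With $\tilde y=y/(2-y)$, the divergence theorem gives

$$\eta(y)=2\tilde y^{1/4}\,\mathrm B(\tilde y),\qquad \zeta(y)=2[\mathrm B(1)-\mathrm B(y)]-2\tilde y^{1/4}\Big[\mathrm B\Big(\frac1{2-y}\Big)-\mathrm B(\tilde y)\Big].$$

The complete beta integral is $\mathrm B(1)=5.2441$. The series gives $\mathrm B(1/3)=3.1582$, $\mathrm B(1/2)=3.5823$ and $\mathrm B(2/3)=3.9715$. Hence

$$\mathcal J(1)=10.4882,\quad \mathcal J(3/2)=7.3787,\quad \mathcal J(2)=6.7875,\quad \sqrt2\,\zeta(1/2)=2.9525.$$

At $\tau=2$, Eq. (23) equals $2.518/2.9525\approx0.853$.

## References

[1] L. Lundgren, P. Nordblad, and L. Sandlund, Europhys. Lett. **1**, 529 (1986).

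[2] C. Djurberg, J. Mattsson, and P. Nordblad, Europhys. Lett. **29**, 163 (1995).

[3] H. Li, R. L. Orbach, and G. G. Kenning, *Dynamics of spin glasses in two dimensions*, arXiv:2604.13480.

[4] V. S. Zotev and R. Orbach, *From linear to nonlinear response in spin glasses: importance of mean-field-theory predictions*, arXiv:cond-mat/0112489.

[5] I. Paga, Q. Zhai, *et al.*, *On the superposition principle and non-linear response in spin glasses*, arXiv:2207.10640.

[6] E. D. Dahlberg *et al.*, *Spin-glass dynamics: experiment, theory and simulation*, arXiv:2412.08381.

[7] L. F. Cugliandolo and D. S. Dean, *Full dynamical solution for a spherical spin-glass model*, arXiv:cond-mat/9502075.

[8] L. F. Cugliandolo and D. S. Dean, *On the dynamics of a spherical spin-glass in a magnetic field*, arXiv:cond-mat/9505149.

[9] G. Diezemann, *Dynamic heterogeneities in the out-of-equilibrium dynamics of simple spherical spin models*, arXiv:cond-mat/0304396.

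[10] C. Monthus, *Non-linear response of the trap model in the aging regime: exact results in the strong disorder limit*, arXiv:cond-mat/0306407.

[11] B. A. Huberman and M. Kerszberg, J. Phys. A **18**, L331 (1985).

[12] M. Lederman, R. Orbach, J. Hammann, M. Ocio, and E. Vincent, Phys. Rev. B **44**, 7403 (1991).

[13] U. Schulz, J. Villain, E. Brézin, and H. Orland, J. Stat. Phys. **51**, 1 (1988).

[14] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).

[15] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. XIII.5.
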